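\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Vanishing in arbitrary dimension for $p>5$]{Kawamata--Viehweg vanishing and Cohen--Macaulayness in arbitrary dimension for log Fano pairs with a small stratum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\hR}{\widehat{R}}
\DeclareMathOperator{\Spec}{Spec}
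\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\begin{abstract}
We prove Kawamata--Viehweg vanishing in characteristic $p>5$ for dlt log Fano pairs of any dimension with a stratum of dimension at most two, and for their birational images. Above an absolute bound on $p$, a stratum of dimension three is enough. We also show that for $p>5$ a dlt pair of any dimension is Cohen--Macaulay along its strata of dimension at most three, and that flips exist along such strata. The bound $p>5$ is optimal for vanishing and for Cohen--Macaulayness. Resolution of singularities and the Minimal Model Program are used only in dimension at most three.
\end{abstract}

\maketitle

\section{Introduction}

Kodaira vanishing fails for some Fano varieties in every positive characteristic, and klt singularities need not be Cohen--Macaulay \cite{CT19, Ber21, Tot19}. Totaro asked whether these failures disappear when $p$ is large compared with the dimension \cite{Tot19}. For surfaces of del Pezzo type this was shown in \cite{CTW17}, and Arvidsson, Bernasconi and Lacini found the optimal bound $p>5$ \cite{ABL22}. By \cite{HW19}, the same bound makes klt threefolds Cohen--Macaulay. Jiang has recently proved vanishing for threefolds of Fano type when $p>p_1$, for an absolute constant $p_1$, which we take to be at least $5$ \cite{Jia26}.

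These proofs use resolution of singularities and the Minimal Model Program on the whole variety, so they are confined to low dimension. We show that only the dimension of a log canonical centre needs to be small. By a \emph{stratum} of a dlt pair $(X,\Delta)$ we mean a log canonical centre or $X$ itself.

\begin{thm}[See Subsection \ref{ss-proofs}]\label{t-global}
Let $f\colon X'\to X$ be a birational morphism of normal projective varieties of any dimension over an algebraically closed field of characteristic $p>5$. Let $(X',\Delta')$ be a dlt pair with $-(K_{X'}+\Delta')$ ample. Assume that it has a stratum of dimension at most two, or that $p>p_1$ and it has a stratum of dimension three.

Let $0\leq\Delta\leq f_*\Delta'$ be a $\Q$-divisor with $\lfloor\Delta\rfloor=0$, and let $D$ be a Weil divisor such that $D-(K_X+\Delta)$ is $\Q$-Cartier, nef and big. Then
$$H^i(X,\mO_X(D))=0\quad\text{for all } i>0.$$
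Moreover $X$ is Cohen--Macaulay, and the multisection ring of any finite collection of Weil divisors on $X$ is finitely generated.
\end{thm}

The local version gains one dimension.

\begin{thm}[See Subsection \ref{ss-proofs}]\label{t-local}
Let $f\colon X'\to X$ be a projective birational morphism of normal varieties of any dimension over an algebraically closed field of characteristic $p>5$, and let $x\in X$ be a closed point. Let $(X',\Delta')$ be a dlt pair with $-(K_{X'}+\Delta')$ $f$-ample, and let $S$ be a stratum of dimension at most three which meets $f^{-1}(x)$. If $\dim S=3$ and $f(S)=\{x\}$, assume that $p>p_1$.

Then $\mO_X(D)$ is Cohen--Macaulay at $x$ for every $\Q$-Cartier Weil divisor $D$, including $D=0$. For all Weil divisors $D_1,\dots,D_s$, the $\mO_{X,x}$-algebra $\bigoplus_{\lambda\in\Z^s}\mO_X(\sum\lambda_iD_i)_x$ is finitely generated.
\end{thm}

Both results come from a statement about valuations, Theorem \ref{t-main}, which requires neither the model $X'$ nor any hypothesis on the singularities of $X$. Here are three consequences, all over an algebraically closed field of characteristic $p>5$. The first was known for threefolds \cite{ABL22, BK23}.

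\begin{cor}\label{c-dlt}
Let $(X,\Delta)$ be a dlt pair of any dimension, and let $x$ be a closed point on a stratum of dimension at most three. If $0\leq\Gamma\leq\Delta$ and $D$ is a Weil divisor with $D+\Gamma$ $\Q$-Cartier, then $\mO_X(D)$ is Cohen--Macaulay at $x$. In particular, $X$ and the components of $\lfloor\Delta\rfloor$ are normal and Cohen--Macaulay at $x$.
\end{cor}

\begin{cor}\label{c-flips}
Let $f\colon X\to Z$ be a flipping contraction of a dlt pair of any dimension. Assume that every positive-dimensional fibre meets a stratum of dimension at most three which is not contracted to a point. Then the flip of $f$ exists. In particular, pl-flips exist in dimension four.
\end{cor}

For earlier work on flips of fourfolds see \cite{HW23}. The next corollary replaces the constant $p_1$ by $5$ for a large class of threefolds.

\begin{cor}\label{c-alpha}
Let $(X,\Delta)$ be a projective klt threefold pair with $L=-(K_X+\Delta)$ ample. Assume that $(X,\Delta+B)$ is not log canonical for some effective $B\sim_\Q L$; this holds, for example, if $L^3>27$. Then $H^i(X,\mO_X(D))=0$ for $i>0$ and every Weil divisor $D$ such that $D-(K_X+\Delta)$ is $\Q$-Cartier, nef and big.
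\end{cor}

In Section \ref{s-five} we check that Theorem \ref{t-global} and Corollary \ref{c-dlt} fail in characteristic five in every dimension $n\geq3$.

We do not answer Totaro's question in general. The method gives nothing for a Fano variety of dimension at least four all of whose anticanonical $\Q$-divisors are log canonical. Also, the boundary in Theorem \ref{t-global} must be dominated by $f_*\Delta'$, whereas \cite{ABL22} and \cite{Jia26} allow any klt boundary in their dimensions.

\subsection{Sketch of the proof}
A stratum gives a valuation $v$ whose residue field $L$ has transcendence degree at most three. Let $A$ be a divisorial algebra over $\mO_{X,x}$ which involves $K_X$, and let $G=\gr_vA$. At the outset neither ring is known to be Noetherian, and the varieties in question need not be $F$-regular.

In Section \ref{s-hull} we observe that $G$ is stable under a Cartier operator. Although $G$ has large dimension, it is graded by a lattice with field of degree zero $L$, so its finitely generated subrings have resolutions. We then run Siu's induction \cite{Siu98, Pau07}, with the Cartier operator in place of an extension theorem. This shows that $G$ is almost equal to an explicit ring $\tG$. In Section \ref{s-base} we identify $\tG$ with a ring of sections on a variety of Fano type with function field $L$. The vanishing theorems in low dimension imply that $\tG$ is Cohen--Macaulay. In Section \ref{s-lift} we show that $G$ and $\tG$ agree in codimension two, lift the elements of $\tG$ by a \v{C}ech argument, and conclude that $G=\tG$ by comparing multiplicities.

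Several of these ideas have close precedents. Our valuations are modelled on the special valuations of Liu, Xu and Zhuang \cite{LXZ22, XZ25}, who proved finite generation in characteristic zero. Stability under the Cartier operator plays the role of Shokurov's saturation \cite{Sho03}. Extension theorems were applied to restricted algebras in \cite{HM10}, and the trace of Frobenius in \cite{HX15}. Lifting from a Cohen--Macaulay special fibre is the strategy of \cite{HW19}.

\section{Preliminaries}

\subsection{Notation}
Until Section \ref{s-five}, $k$ is an algebraically closed field of characteristic $p>5$. We follow \cite{Kol13} for singularities of pairs. In particular, the definition of dlt does not assume a resolution. A \emph{sub-boundary} may have negative coefficients, and it is \emph{sub-klt} if all its log discrepancies are positive. A projective variety $Y$ is \emph{of Fano type} if $-(K_Y+\Theta)$ is ample for some klt pair $(Y,\Theta)$. This holds if there is a $\Q$-factorial klt pair $(Y,\Theta)$ with $K_Y+\Theta\sim_\Q0$ and $\Theta$ big.

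We call an integer $d$ \emph{admissible} if $0\leq d\leq2$, or if $d=3$ and $p>p_1$.

\subsection{Results in low dimension}
In dimension at most three we freely use projective resolutions, and embedded resolution by blow-ups of smooth centres \cite{Cut09}. We also need the following.

\begin{thm}\label{t-inputs}
Let $(Y,\Theta)$ be a projective $\Q$-factorial klt pair of dimension $d\leq3$.
\begin{enumerate}
\item If $\Theta$ is big and $K_Y+\Theta$ is $\Q$-linearly equivalent to an effective divisor, then some $(K_Y+\Theta)$-MMP ends with a model on which $K_Y+\Theta$ is semiample.
\item Let $Y$ be of Fano type, and let $u\mapsto D(u)$ be a rational linear family of divisors on a rational polyhedral cone. The set where $D(u)$ is pseudo-effective is a finite union of rational polyhedral cones $\sigma_j$ with the following property. There is a birational contraction $Y\dashrightarrow Y_j$, with $Y_j$ projective and $\Q$-factorial, which is $D(u)$-non-positive and makes $D(u)$ semiample for all rational $u\in\sigma_j$.
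\item Let $g\colon\hY\to Y$ be a log resolution of $(Y,\Theta)$. Let $N$ be an integral divisor with $N\sim_{g,\Q}K_{\hY}+\Xi$, where $\Xi\geq0$, $\lfloor\Xi\rfloor=0$ and $g_*\Xi\leq\Theta$. Then $R^ig_*\mO_{\hY}(N)=0$ for $i>0$.
\item If $Y$ is of Fano type, $d$ is admissible, and $N$ is a Weil divisor with $N-(K_Y+\Theta)$ nef and big, then $H^i(Y,\mO_Y(N))=0$ for $i>0$.
\end{enumerate}
\end{thm}

Parts (1) and (2) follow from the existence and finiteness of minimal models and the base point free theorem \cite{Bir16, BW17, Tan18}, as in \cite[Section 1]{BCHM10}. Part (3) is \cite[Theorem 3]{BK23} for threefolds and \cite[Theorem 10.4]{Kol13} for surfaces. Part (4) is \cite[Theorem 1.1]{ABL22} for surfaces and \cite[Theorem 1.3]{Jia26} for threefolds. The latter is used only when $d=3$.

The next lemma is our substitute for Bertini's theorem.

\begin{lem}\label{l-bertini}
Let $Y$ be smooth and projective, and let $\Theta$ be an snc sub-boundary with coefficients less than one. Fix $t>0$ and a base point free linear system. If $\ell\gg0$ and $H_1,\dots,H_\ell$ are general members, then $\Theta+\frac t\ell\sum H_i$ is sub-klt.
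\end{lem}

\begin{proof}
Any $\dim Y+1$ of the $H_i$ have empty intersection, and their multiplicities are bounded. So the maximal multiplicity of $H=\frac t\ell\sum H_i$ tends to zero. Choose $\varepsilon\in(0,1)$ such that the coefficients of $\Theta$ are at most $1-\varepsilon$. For a divisorial valuation $w$, the log discrepancies satisfy $A_{Y,\Theta}(w)\geq\varepsilon A_Y(w)$, while $w(H)\leq A_Y(w)\max_y\operatorname{mult}_yH$.
\end{proof}

\subsection{Special valuations}\label{ss-special}
Let $X$ be a normal variety of dimension $n$ with function field $K$. Let $\eta$ be a regular point on a variety with a birational morphism to $X$. Let $t_1,\dots,t_r$ be a regular system of parameters at $\eta$, and let $L$ be the residue field. Choose functions $y_1,\dots,y_d$ whose residues form a separating transcendence basis of $L/k$, so that $d=n-r$. The completed local ring at $\eta$ is $L[[t]]$, where the coefficient field is chosen to contain $k(y)$.

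Choose positive real numbers $\alpha_1,\dots,\alpha_r$ which are linearly independent over $\Q$, and order $\Z^r$ by $v(\gamma)=\sum\alpha_i\gamma_i$. Then $K$ embeds in the field $\mathbb{L}$ of Hahn series $\sum g_\gamma t^\gamma$, that is, series with coefficients in $L$ and well-ordered support in $\Z^r$. We write $\ini(g)$ for the lowest term of $g$ and $v(g)$ for the value of its exponent. We call $v$ a \emph{monomial valuation of corank $d$}. If $\beta=g\cdot(\dlog t\wedge dy)^{\otimes m}$ is a rational $m$-canonical form and $\ini(g)=g_\gamma t^\gamma$, we put
$$\ini(\beta)=\theta\, t^\gamma,\qquad\text{where }\ \theta=g_\gamma(dy)^{\otimes m}\in\omega_L^{\otimes m}.$$

We work in two settings. In the \emph{local setting}, $v$ is centred at a closed point $x$ and we shrink $X$ around $x$ freely. In the \emph{global setting}, $X$ is projective.

Let $\Delta\geq0$ be a $\Q$-divisor. A \emph{complement} of $\Delta$ is a $\Q$-divisor $B\geq\Delta$ such that $mB=-\divi\beta$ for some $m$-canonical form $\beta$. If $\ini(\beta)=\theta t^\gamma$, we set
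$$b(B)=\tfrac1m\gamma\in\Q^r,\qquad \Theta(B)=-\tfrac1m\divi\theta.$$
Here $\Theta(B)$ is a sub-boundary with $K_Y+\Theta(B)\sim_\Q0$ on every smooth projective model $Y$ of $L$. Both $b$ and $\Theta$ respect convex combinations.

\begin{definition}\label{d-special}
The valuation $v$ is \emph{special for $(X,\Delta)$} if there are complements $B_0,\dots,B_N$ of $\Delta$ such that
\begin{enumerate}
\item $b(B_0)=0$ and $\Theta(B_0)$ is sub-klt;
\item the vectors $b(B_j)$ span $\R^r$ as a convex cone.
\end{enumerate}
In the global setting we also require $-(K_X+\Delta)$ to be big.
\end{definition}

If $v$ is special for $(X,\Delta)$, then it is special for every smaller boundary.

\begin{lem}\label{l-open}
In the global setting, let $v$ be special for $(X,\Delta)$, of corank at most three, and let $E\geq0$. Then $v$ is special for $(X,\Delta+\varepsilon E)$ for some $\varepsilon>0$.
\end{lem}

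\begin{proof}
By bigness there is a complement $B'$ of $\Delta+\delta E$ for some $\delta>0$. Some convex combination $B''$ of $B'$ and the $B_j$, in which $B'$ has positive weight, satisfies $b(B'')=0$. Use the complements $(1-s)B_j+sB''$ for small $s>0$. The first condition of Definition \ref{d-special} can be checked on a log resolution of $\Theta(B_0)+\Theta(B'')$, so it persists. For small $\varepsilon$, bigness persists as well.
\end{proof}

The following is the main result of the article. Its proof occupies Sections \ref{s-hull}--\ref{s-lift}.

\begin{thm}\label{t-main}
In the local setting, assume that $(X,\Delta)$ has a special valuation of admissible corank. Then:
\begin{enumerate}
\item for all Weil divisors $D_1,\dots,D_s$, the algebra $\bigoplus_{\lambda\in\Z^s}\mO_X(\sum\lambda_iD_i)_x$ is finitely generated over $\mO_{X,x}$;
\item if $D$ is a Weil divisor and $D+\Delta$ is $\Q$-Cartier, then $\mO_X(D)$ is Cohen--Macaulay at $x$.
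\end{enumerate}
\end{thm}

\section{The associated graded ring and its hull}\label{s-hull}

\subsection{Set-up}
Let $R=\mO_{X,x}$, with maximal ideal $\mathfrak m$. For a Weil divisor $E$, write $R(E)=\mO_X(E)_x\subset K$. Finite generation passes to invariants of a torus, so we may enlarge the list of divisors. For part (1) alone we may take $\Delta=D=0$. Thus we assume that $D+\Delta$ is $\Q$-Cartier, that $D_2=D$, and that $D_1=K_X=\divi\beta_K$ for a canonical form $\beta_K$. Put
$$D_\lambda=\sum\lambda_iD_i,\qquad A=\bigoplus_{\lambda\in\Z^s}A_\lambda,\qquad A_\lambda=R(D_\lambda)z^\lambda.$$
Let $e_1,\dots,e_s$ be the basis of $\Z^s$, and let $M=\Z^r\oplus\Z^s$ and $T=\Spec k[M]$. If $\ini(g)=g_\gamma t^\gamma$, we set $\ini(gz^\lambda)=g_\gamma\chi^{(\gamma,\lambda)}$. The initial forms span an $M$-graded subring
$$G=\gr A=\bigoplus_{u\in M}G_u\chi^u\subset L[M]$$
with fraction field $L(M)$. For an $M$-graded object we use a superscript $\lambda$ for the part with weights in $\Z^r\times\{\lambda\}$. For example $G^0=\gr R$.

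Since $v$ is centred at $x$, each $G_u$ is finite-dimensional, and the values of $v$ on $R(D_\lambda)$ are bounded below.

There is an affine model $Y^\circ$ of $L$ with $G\subset\mO(Y^\circ)[M]$. Indeed, on an affine neighbourhood of $\eta$ where $t_1,\dots,t_r$ cut out a smooth variety, the lowest coefficient of a regular function is regular. Units of $R$ have constant lowest coefficient. Finally, $R(D_\lambda)\subset g^{-|\lambda|}R$ for a single $g\in R$, and we may invert the lowest coefficient of $g$.

Write $\ini(\beta_K)=\theta_Kt^{\gamma_K}$ and $\kappa=(\gamma_K,-e_1)$. Define a canonical form of $L(M)$ by
$$\Omega=\chi^\kappa\,\theta_K\wedge\dlog\chi,$$
where $\dlog\chi$ is the invariant volume form of $T$. We denote Cartier operators on canonical forms by $C$.

\begin{lem}\label{l-cartier}
We have $C(G\Omega)\subset G\Omega$.
\end{lem}

\begin{proof}
The part of $G\Omega$ of weight $(\gamma,\lambda)$ consists of zero and the forms $\chi^{(\gamma,\lambda)}\theta\wedge\dlog\chi$ such that $\theta t^\gamma=\ini(\beta)$ for some $\beta\in\omega_X(D_\lambda)_x$. The Cartier operator kills the weights outside $pM$, and it sends $\chi^{pu}\theta\wedge\dlog\chi$ to $\chi^uC(\theta)\wedge\dlog\chi$.

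Let $\beta\in\omega_X(pD_\lambda)_x$ with $\ini(\beta)=\theta t^{p\gamma}$ and $C(\theta)\neq0$. Then $C(\beta)\in\omega_X(D_\lambda)_x$. Computing in the $p$-basis $t,y$ gives $\ini C(\beta)=C(\theta)t^\gamma$.
\end{proof}

\subsection{Invariant valuations}
Let $w$ be either the trivial valuation of $L$ or $\mu\ord_Q$, where $Q$ is a prime divisor on a model of $L$ and $\mu>0$. For $\nu\in\operatorname{Hom}(M,\R)$, the pair $F=(w,\nu)$ defines a valuation of $L(M)$ with $F(g\chi^u)=w(g)+\langle\nu,u\rangle$. For an $m$-canonical form $\theta$ of $L$, put $w(\theta)=\mu(\ord_Q\theta+m)$, or $w(\theta)=0$ if $w$ is trivial. Set
$$a(F)=w(\theta_K)+\langle\nu,\kappa\rangle.$$
If $F$ is the valuation of a $T$-invariant prime divisor, a computation in toric coordinates gives $\ord_F\Omega=a(F)-1$.

Fix $m$ such that $mB_j=-\divi\beta_j$ for all $j$ and $m(D+\Delta)=\divi g$ for some $g\in K$. Then $gz^{-me_2}\in A$. We put
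$$h=\ini(gz^{-me_2})\in G,\qquad\Theta=\Theta(B_0).$$

\begin{lem}\label{l-witness}
There is a finite set $W\subset G$ of homogeneous elements such that every non-zero $F=(w,\nu)$ which is non-negative on $W$ satisfies
\begin{equation}\label{e-klt}
a(F)>\tfrac1mF(h)\geq0.
\end{equation}
If moreover $w=\mu\ord_Q$ and $a(F)=1$, then the coefficient of $Q$ in $\Theta$ satisfies
\begin{equation}\label{e-diff}
\Theta_Q\geq1-\frac1\mu+\frac{F(h)}{m\mu}.
\end{equation}
\end{lem}

\begin{proof}
Write $\beta_K^{\otimes m}=f_j\beta_j$. Since $B_j\geq\Delta$, we have $(f_j/g)z^{m(e_2-e_1)}\in A$. Let $h_j$ be its initial form. Let $W$ consist of $h$, the $h_j$, and one non-zero homogeneous element of each $G^{\pm e_i}$. If $\ini(\beta_j)=\theta_jt^{mb(B_j)}$, taking initial forms gives
$$m\,a(F)=F(h)+F(h_j)+w(\theta_j)+m\langle\nu,(b(B_j),0)\rangle.$$
If $w$ is non-trivial, take $j=0$. Then $b(B_0)=0$ and $w(\theta_0)=m\mu(1-\Theta_Q)>0$, which gives both inequalities.

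If $w$ is trivial, then $\nu$ is non-zero on $\Z^r$, because otherwise it would be non-negative on all $\pm e_i$ and hence zero. So $\langle\nu,(b(B_j),0)\rangle>0$ for some $j$.
\end{proof}

The case of trivial $w$ shows that $\kappa$ lies in the interior of the cone spanned by the weights of $G$. Since $G$ has fraction field $L(M)$, it follows that $G_{\ell\kappa}$ defines a birational map for some $\ell>0$.

\subsection{The hull}

\begin{prop}\label{p-hull}
There is a smooth $T$-variety $U$ with function field $L(M)$ such that the ring $\tG=\Gamma(U,\mO_U)$ has the following properties.
\begin{enumerate}
\item The form $\Omega$ generates $\omega_U$, and $G\subset\tG$.
\item The variety $U$ contains $Y^{\circ\circ}\times T$ for some model $Y^{\circ\circ}$ of $L$, and every invariant prime divisor of $U$ has the form $(w,\nu)$.
\item For any homogeneous $\varphi_1,\dots,\varphi_N\in\tG$ there is a homogeneous $c\neq0$ with $c\cdot k[\varphi_1,\dots,\varphi_N]\subset G$.
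\end{enumerate}
\end{prop}

\begin{proof}
Let $G'\subset G$ be a subalgebra with fraction field $L(M)$, generated by finitely many homogeneous elements including $W$. Choose a smooth projective model $Y$ of $L$ and an snc divisor $\Sigma$ on it. We require that $Y\setminus\Sigma\subset Y^\circ$, and that $\Sigma$ contains the divisors of $\theta_K$ and of the coefficients of the generators.

On $Y\times(\mathbb P^1)^{r+s}$ the generators are monomials with respect to the snc boundary. Blow up strata until each of them is a morphism to $\mathbb P^1$, and remove their poles. We obtain a smooth $T$-variety $\tX$ which is projective and birational over $\Spec G'$. By \eqref{e-klt}, the divisor $E=\divi\Omega$ on $\tX$ is effective. Put $U=\tX\setminus E$.

Since $\tX$ is smooth, $\Omega$ vanishes along every exceptional divisor over $\tX$. Hence the prime divisors of $U$ are exactly the divisorial valuations $F$ which are non-negative on $G'$ and satisfy $\ord_F\Omega=0$. This set decreases as $G'$ grows. All but finitely many of its members meet $(Y\setminus\Sigma)\times T$, and those are non-negative on $G$. So after enlarging $G'$ once, every prime divisor of $U$ is non-negative on $G$. This proves (1) and (2).

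For (3), choose $l$ with $\varphi_i\in H^0(\tX,lE)$ for all $i$. As $\tX$ is smooth, there is $q=p^e$ such that
$$C^e\colon F^e_*\omega_{\tX}(-E)\to\omega_{\tX}$$
is surjective. Write $\tX$ as the blow-up of an ideal $I\subset G'$, and let $\mO_{\tX}(H)=I^\ell\mO_{\tX}$. Put $H_j=H+jE$ for $0\leq j\leq l$. By Serre's theorems, for $\ell\gg0$ we have $H^0(H)=I^\ell\subset G$, and for $0\leq j<l$ the maps
$$H^0(H_j)^{\otimes q}\to H^0(qH_j),\qquad C^e\colon H^0(qH_j)\,\Omega\to H^0(H_{j+1})\,\Omega$$
are surjective. For the second map we used $\omega_{\tX}=\mO_{\tX}(E)\Omega$.

Suppose that $\tau\in L(M)$ satisfies $\tau H^0(H_j)\subset G$. The first surjection gives $\tau^qH^0(qH_j)\subset G$. The second one and Lemma \ref{l-cartier} give $\tau H^0(H_{j+1})\subset G$. Since $\varphi_iH^0(H)\subset H^0(H_l)$, we obtain
$$\tau H^0(H)\subset G\quad\Longrightarrow\quad\tau\varphi_iH^0(H)\subset G.$$
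Starting from $\tau=1$, we get $\tau H^0(H)\subset G$ for all monomials $\tau$ in the $\varphi_i$. Let $c$ be a non-zero homogeneous component of an element of $H^0(H)$.
\end{proof}

Let $\varphi\in\tG$ be non-zero of weight $(\gamma,0)$. Since $c\varphi^j\in G$ for all $j$, we have $v(\gamma)\geq0$. If $\gamma=0$, the powers of $\varphi$ span a finite-dimensional space, so $\varphi\in k$. Thus
\begin{equation}\label{e-positive}
\tG_0=k,\ \text{ and all other weights $(\gamma,0)$ of $\tG$ satisfy }v(\gamma)>0.
\end{equation}

\section{The hull is Cohen--Macaulay}\label{s-base}

\subsection{A base of Fano type}
For a prime divisor $Q$ over $L$, let $V_Q\subset\operatorname{Hom}(M,\Q)$ be the finite set of $\nu$ such that $(\mu\ord_Q,\mu\nu)$ is a prime divisor of $U$ for some positive integer $\mu$. Let $\sigma\subset M_\R$ be the cone where $\langle\nu,u\rangle\geq0$ for all prime divisors $(0,\nu)$ of $U$.

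\begin{lem}\label{l-base}
There is a projective $\Q$-factorial model $Y'$ of $L$ whose prime divisors are exactly the $Q$ with $V_Q\neq\emptyset$. The pair $(Y',\Theta)$ is klt, $K_{Y'}+\Theta\sim_\Q0$, and $\Theta$ is big on $Y'$.
\end{lem}

\begin{proof}
Choose a smooth projective model $Y$ containing all $Q$ with $V_Q\neq\emptyset$. Let $\Sigma_\infty$ be the sum of the finitely many other prime divisors of $Y$. We may assume that the union of $\Sigma_\infty$ and the support of $\Theta$ is snc. By \eqref{e-diff}, $\Theta$ is effective outside $\Sigma_\infty$. Increase its coefficients along $\Sigma_\infty$ to get a klt boundary $\Theta^+$ whose support contains $\Sigma_\infty$. We arrange that $K_Y+\Theta^+\sim_\Q N$, where $N\geq0$ has support exactly $\Sigma_\infty$.

For $\nu\in V_Q$, the equality $a(F)=1$ reads $\langle\nu,\kappa\rangle=-\ord_Q\theta_K-1+1/\mu$. Hence
$$G_{\ell\kappa}\subset H^0(Y,-\ell\divi\theta_K+j\Sigma_\infty)\quad\text{for }j\gg0.$$
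So $\Theta+j\Sigma_\infty$ is big, and therefore $\Theta^+$ is big.

A function on $Y$ with poles only along $\Sigma_\infty$ lies in $\tG_0=k$, so $N$ has Iitaka dimension zero. By Theorem \ref{t-inputs}(1), a $(K_Y+\Theta^+)$-MMP contracts all of $N$. It contracts no other divisor. Its output is $Y'$.
\end{proof}

In particular $Y'$ is of Fano type. For $u\in\sigma$, define a divisor on $Y'$ by
$$D(u)=\sum_Q\Big(\min_{\nu\in V_Q}\langle\nu,u\rangle\Big)Q.$$
It is piecewise linear in $u$ and supported on a fixed divisor. By construction, $\tG_u=H^0(Y',\lfloor D(u)\rfloor)$ for $u\in\sigma\cap M$, and $\tG_u=0$ for $u\notin\sigma$.

Apply Theorem \ref{t-inputs}(2) on the cones where $D(u)$ is linear. The cone $\sigma'\subset\sigma$ where $D(u)$ is pseudo-effective is a finite union of cones $\sigma_j$, with models $Y_j$. Each $(Y_j,\Theta)$ is klt, and each $Y_j$ is of Fano type.

Write $h=\epsilon\chi^{mu_0}$, where $\epsilon\in L$ and $u_0=(\gamma_0,-e_2)\in M_\Q$. Put $Z=\frac1m\divi\epsilon$. Let $g_j\colon\hY\to Y_j$ be a common log resolution of the pairs $(Y_j,\Theta)$, and for $u\in\sigma_j$ put $P(u)=g_j^*(D(u)_{Y_j})$. We choose $\hY$ so that a single snc divisor $\widehat\Sigma$ contains all exceptional divisors and the supports of $\Theta$, $Z$ and all $P(u)$.

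The divisor $P(u)$ is the asymptotic moving part of $D(u)$. So it is independent of $j$, piecewise linear and superadditive on $\sigma'$. It is semiample for rational $u$, and big in the interior of $\sigma'$ because $\tG$ has fraction field $L(M)$. We have $\tG_u=H^0(\hY,\lfloor P(u)\rfloor)$ for $u\in\sigma'\cap M$. Multisection rings of semiample divisors are finitely generated, so \emph{$\tG$ is a finitely generated $k$-algebra}.

\begin{lem}\label{l-vanish}
Let $u$ be a rational point in the interior of $\sigma'$, and let $i>0$.
\begin{enumerate}
\item If $u\in M$, then $H^i(\hY,K_{\hY}+\lceil P(u)\rceil)=0$.
\item If $u+u_0\in M$, then $H^i(\hY,K_{\hY}+\lceil P(u)-Z\rceil)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (2). The proof of (1) is the same with $h$ replaced by $1$.

Choose $j$ with $u\in\sigma_j$, and let $\Psi=D(u)-Z$ on $Y_j$. This divisor is nef and big, and $g_j^*\Psi=P(u)-Z$. Let $Q$ be a prime divisor of $Y_j$. Let $\nu\in V_Q$ attain the minimum defining $D(u)$, and let $F=(\mu\ord_Q,\mu\nu)$ be the corresponding divisor of $U$. The coefficient of $Q$ in $\Psi$ is
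$$\langle\nu,u+u_0\rangle-\frac{F(h)}{m\mu},\qquad\text{with }\ \langle\nu,u+u_0\rangle\in\tfrac1\mu\Z.$$
By \eqref{e-diff}, the boundary $\Xi=\lceil\Psi\rceil-\Psi$ satisfies $\Xi\leq\Theta$. So $(Y_j,\Xi)$ is klt, and hence
$$(g_j)_*\mO_{\hY}(K_{\hY}+\lceil g_j^*\Psi\rceil)=\mO_{Y_j}(K_{Y_j}+\lceil\Psi\rceil).$$
The higher direct images vanish by Theorem \ref{t-inputs}(3). The sheaf on the right has no higher cohomology by Theorem \ref{t-inputs}(4), applied to $(Y_j,\Xi)$.
\end{proof}

\subsection{Duality}
We combine the construction of \cite{AH06} with the splitting argument of \cite{Kov00}.

\begin{prop}\label{p-CM}
The ring $\tG$ is Gorenstein with canonical singularities, and $\omega_{\tG}=\tG\Omega$. Moreover $\tG^{e_2}$ is a maximal Cohen--Macaulay $\tG^0$-module.
\end{prop}

\begin{proof}
Let
$$\hX=\Spec_{\hY}\bigoplus_{u\in\sigma'\cap M}\mO_{\hY}(\lfloor P(u)\rfloor)\chi^u.$$
By semiampleness, this sheaf of algebras is finite over the $\mO_{\hY}$-algebra generated by its global sections. So $\hX\to\Spec\tG$ is proper and birational.

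Near a point where $\widehat\Sigma$ has components $Q_1,\dots,Q_l$, the variety $\hX$ is smooth over the affine toric variety of the cone
$$\{(a,u)\in\R^l\times\sigma' : a_i+P(u)_{Q_i}\geq0\ \text{ for all } i\}.$$
Thus $\hX$ is Cohen--Macaulay, and its regular canonical forms are regular along every divisor over it. Its canonical sheaf is given by the interior lattice points:
$$\omega_{\hX}=\bigoplus_{u\in\operatorname{int}(\sigma')\cap M}\mO_{\hY}(K_{\hY}+\lceil P(u)\rceil)\chi^u.$$
By Lemma \ref{l-vanish}(1), it has no higher cohomology.

The form $\Omega$ is regular on $\hX$ by \eqref{e-klt}. Conversely, every prime divisor of $U$ has a centre on $\hX$, so a regular form on $\hX$ is regular on $U$. Hence $R\Gamma(\hX,\omega_{\hX})=\tG\Omega$, and the composition
$$\tG\to R\Gamma(\hX,\mO_{\hX})\xrightarrow{\ \Omega\ }R\Gamma(\hX,\omega_{\hX})$$
is an isomorphism. By Grothendieck duality, the dualizing complex of $\tG$ is a direct summand of a shift of $\tG\Omega$. So $\tG$ is Cohen--Macaulay and $\omega_{\tG}=\tG\Omega$. The singularities are canonical because $\Omega$ is regular along every divisor over $\hX$.

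For the last assertion, define $\hX^0$ in the same way as $\hX$, using only the weights in $\Z^r\times\{0\}$. It has dimension $n$ and is proper over $\Spec\tG^0$. Let $\mathcal N$ be the sheaf on $\hX^0$ of those $\varphi\in\operatorname{Frac}(\tG^0)\cdot\chi^{(0,e_2)}$ for which $\varphi^mh$ is regular. In the toric charts it is the sheaf of the round-down of an invariant $\Q$-principal divisor. It is therefore a direct summand of the coordinate ring of a finite toric cover, and so it is Cohen--Macaulay. Its dual is
$$\mathcal{H}om(\mathcal N,\omega_{\hX^0})=\bigoplus_u\mO_{\hY}(K_{\hY}+\lceil P(u)-Z\rceil),$$
where $u=(\gamma-\gamma_0,0)$ runs over the points with $\gamma\in\Z^r$ in the relative interior of $\sigma'\cap\R^r$. The cone $\sigma'$ surjects onto $\R^s$, so these points are interior to $\sigma'$. By Lemma \ref{l-vanish}(2), the dual has no higher cohomology.

We have $\tG^{e_2}\subset H^0(\mathcal N)$. If $\varphi$ is a local section of $\mathcal N$ over an open subset of $\hY$, and $F$ is an invariant prime divisor of $\hX$ over that subset, then $F(\varphi)\geq-F(h)/m>-a(F)$ by \eqref{e-klt}. Hence $\mathcal N\Omega\subset\omega_{\hX}$, and $\tG^{e_2}$ is a direct summand of $R\Gamma(\hX^0,\mathcal N)$. By duality, $R\mathrm{Hom}(\tG^{e_2},\omega^\bullet_{\tG^0})$ is concentrated in degree $-n$.
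\end{proof}

\section{Lifting from the hull}\label{s-lift}

Let $\mathfrak c=\{c\in\tG : c\,\tG\subset G\}$ be the conductor. It is a homogeneous ideal of $\tG$. It is non-zero by Proposition \ref{p-hull}(3), because $\tG$ is finitely generated.

\begin{lem}\label{l-conductor}
The closed subset $V(\mathfrak c)\subset\Spec\tG$ is empty or has codimension at least three.
\end{lem}

\begin{proof}
For $c\in\mathfrak c$ and $\varphi\in\tG$, Lemma \ref{l-cartier} gives $\varphi\,C(c\Omega)=C(\varphi^pc\,\Omega)\in G\Omega$. So $\mathfrak c\Omega$ is a non-zero submodule of $\omega_{\tG}$ which is stable under $C$. It therefore equals $\omega_{\tG}$ at every $F$-rational point \cite{Smi97}. An $F$-finite klt local ring of dimension two and characteristic $p>5$ is strongly $F$-regular, whatever its residue field \cite[Theorem 1.2]{ST20}. By Proposition \ref{p-CM}, $\tG$ is $F$-rational in codimension two.
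\end{proof}

Let $c_1,\dots,c_l$ be non-zero homogeneous generators of $\mathfrak c$. Choose $\Z^s$-homogeneous elements $a_i\in A$ with $\ini(a_i)=c_i$. Then
$$\gr A[1/a_i]=\tG[1/c_i],\qquad\gr A[1/a_ia_j]=\tG[1/c_ic_j].$$
The field $\mathbb L$ is complete for the $v$-adic topology. Let $\tA_\lambda\subset\mathbb Lz^\lambda$ be the intersection over $i$ of the closures of $A[1/a_i]_\lambda$. Then $\tA=\bigoplus\tA_\lambda$ is a ring containing $A$.

\begin{lem}\label{l-cech}
We have $\gr\tA=\tG$.
\end{lem}

\begin{proof}
By Proposition \ref{p-CM} and Lemma \ref{l-conductor}, the \v Cech complex of $\tG$ with respect to $c_1,\dots,c_l$ has $H^0=\tG$ and $H^1=0$. The first equality gives $\gr\tA\subset\tG$.

For the converse we must control the convergence of successive approximations. Let $\Pi\subset\Z^r$ be a finitely generated monoid with $v>0$ on $\Pi\setminus\{0\}$. Then $v$ takes only finitely many values on $\Pi$ below any bound. Call a series \emph{$\Pi$-normal} if its support lies in $\gamma+\Pi$, where $\gamma$ is its lowest exponent. Products and inverses of $\Pi$-normal series are $\Pi$-normal. By Dickson's lemma, any finite set of elements of $K^*$ is $\Pi$-normal for some $\Pi$.

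Choose homogeneous generators $\varphi_j$ of $\tG$, and lift the products $c_i\varphi_j$ to $A$. Choose $\Pi$ so that these lifts and the $a_i$ are $\Pi$-normal. Then every non-zero homogeneous element of $\tG[1/c_i]$ is the initial form of a $\Pi$-normal element of $A[1/a_i]$.

Let $\varphi\in\tG$ be non-zero of weight $(\gamma,\lambda)$. Choose $b_i\in A[1/a_i]_\lambda$ with initial form $\varphi$ and support in $\gamma+\Pi$. If the $b_i$ are not all equal, let $\gamma'\in\gamma+\Pi$ be the lowest exponent in the differences $b_i-b_j$. The terms with exponent $\gamma'$ form a \v Cech $1$-cocycle of $\tG$. So they equal $\psi_i-\psi_j$ for some $\psi_i\in\tG[1/c_i]$ of weight $(\gamma',\lambda)$. Subtract from $b_i$ a $\Pi$-normal lift of $\psi_i$. The supports stay in $\gamma+\Pi$, and $v(\gamma')$ increases.

Repeating this step, we find that the $b_i$ converge to a common limit. It lies in $\tA_\lambda$ and has initial form $\varphi$.
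\end{proof}

\begin{lem}\label{l-complete}
We have $\tA_0=\hR$, the $\mathfrak m$-adic completion of $R$.
\end{lem}

\begin{proof}
Put $R'=\tA_0$ and $\mathfrak a_t=\{g\in R' : v(g)\geq t\}$. The ring $\gr R'=\tG^0$ is finitely generated of dimension $n$, and it satisfies \eqref{e-positive}. Every element of $R'$ is therefore a power series in lifts of generators of $\tG^0$. So $R'$ is a complete Noetherian local domain, with maximal ideal $\mathfrak n$ and residue field $k$. There is a constant $C_0$ with $\mathfrak a_{C_0j}\subset\mathfrak n^j\subset\mathfrak a_{j/C_0}$ for all $j$. In particular $\dim R'=n$.

The conductor contains a non-zero homogeneous $c\in\tG^0$. Since $c\,\tG^0\subset G^0$, we have
$$\dim_kR'/(R+\mathfrak a_t)=O(t^{n-1}).$$
For $N\geq1$, let $J_N=\mathfrak mR'+\mathfrak n^N$. Then $J_N^j$ contains $\mathfrak m^j$ and $\mathfrak a_{C_0Nj}$, so
$$\dim_kR'/J_N^j\leq\dim_kR/\mathfrak m^j+O(j^{n-1}).$$
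Hence the Hilbert--Samuel multiplicities satisfy $e(J_N)\leq e(\mathfrak m)$.

They form a non-decreasing sequence of integers, so they are eventually constant. By Rees's theorem \cite{Ree61}, the integral closure of $J_N$ is eventually constant. This forces $\mathfrak mR'$ to be $\mathfrak n$-primary. Otherwise $R'/\mathfrak mR'$ would have a one-dimensional quotient domain, and the order of $J_N$ on its normalization would tend to infinity.

Thus $R'$ is finite over the normal domain $\hR$, and it contains $\hR$ because the dimensions agree. For $N\gg0$ we have $J_N=\mathfrak mR'$, so
$$[R':\hR]\,e(\mathfrak m)=e(\mathfrak mR')\leq e(\mathfrak m).$$
The extension is finite and birational, and hence trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
We have $\tA_\lambda A_{-\lambda}\subset\tA_0=\hR$. The fractional ideals $\hR A_\lambda$ and $\hR A_{-\lambda}$ are dual to each other, since $R\to\hR$ is flat. Hence $\tA_\lambda=\hR A_\lambda$. As $A_\lambda$ is dense in this module, Lemma \ref{l-cech} gives $G=\tG$.

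Lift homogeneous generators of $G$ to $A$. Finitely many monomials in the generators span $G^\lambda$ over $G^0$. By completeness, the corresponding monomials in the lifts generate $\hR A_\lambda$ over $\hR$. By faithful flatness they generate $A_\lambda$ over $R$. This proves (1).

Let $x_1,\dots,x_N\in\mathfrak m$ lift homogeneous generators of positive value of $G^0$. They generate $\mathfrak m\hR$. Their Koszul complex on $\hR A_{e_2}$ has a complete filtration with a discrete set of jumps. Its associated graded complex is the Koszul complex of their initial forms on $G^{e_2}$. By Proposition \ref{p-CM}, the latter has no homology in degrees greater than $N-n$. The same then holds for the former, so $R(D)$ has depth $n$. This proves (2).
\end{proof}

\section{Vanishing theorems and applications}

\subsection{From cones to projective varieties}

\begin{thm}\label{t-kvv}
In the global setting, assume that $(X,\Delta)$ has a special valuation of admissible corank. If $D$ is a Weil divisor and $D-(K_X+\Delta)$ is $\Q$-Cartier, nef and big, then $H^i(X,\mO_X(D))=0$ for $i>0$. Moreover $X$ is Cohen--Macaulay, and all its multisection rings are finitely generated.
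\end{thm}

\begin{proof}
By Kodaira's lemma and Lemma \ref{l-open}, we may assume that $D-(K_X+\Delta)$ is ample. Let $H$ be a very ample multiple of it, and let $\mathcal C=\Spec\bigoplus_{j\geq0}H^0(X,jH)$. A subscript $\mathcal C$ denotes the cone over a divisor.

Let $t_0\in H^0(X,H)$ be a section which does not vanish at the centre of $v$, viewed as a function on $\mathcal C$. Adjoining $t_0$ to the parameters $t_i$ gives a monomial valuation of the same corank, centred at the vertex. We claim that it is special for $(\mathcal C,\Delta_{\mathcal C})$.

If a form $\beta$ defines a complement $B$ of $\Delta$, then wedging $\beta$ with $\dlog t_0$ defines the complement $B_{\mathcal C}$. It has $b(B_{\mathcal C})=(0,b(B))$ and the same $\Theta$. The complement $(B_0)_{\mathcal C}+\divi t_0$ has $b=(-1,0)$. By bigness, some complement $B'$ of $\Delta$ satisfies $B'_{\mathcal C}\geq\Delta_{\mathcal C}+\varepsilon\divi t_0$ with $\varepsilon>0$. Then $B'_{\mathcal C}-\varepsilon\divi t_0$ has $b=(\varepsilon,b(B'))$. These vectors span $\R^{r+1}$ as a cone, which proves the claim.

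The divisor $(K_X-D)_{\mathcal C}+\Delta_{\mathcal C}$ is $\Q$-Cartier. By Theorem \ref{t-main}(2), the graded module $\bigoplus_{j\in\Z}H^0(X,K_X-D+jH)$ is maximal Cohen--Macaulay. So $\mO_X(K_X-D)$ is Cohen--Macaulay, and $H^i(X,K_X-D)=0$ for $0<i<n$. The same vanishing holds for $i=0$, because $D-K_X$ is big. Serre duality gives $H^i(X,\mO_X(D))=0$ for $i>0$.

For the remaining assertions, apply Theorem \ref{t-main} with zero boundary to the cone for any very ample $H$. It shows that the cone, and hence $X$, is Cohen--Macaulay. A multisection ring of $X$ is the degree zero part of a divisorial algebra of the cone. That algebra is finitely generated by Theorem \ref{t-main}(1) and the graded Nakayama lemma.
\end{proof}

\subsection{Special valuations from strata}
Let $X'$ be normal, and let $\Delta'$ be a sub-boundary with $K_{X'}+\Delta'$ $\Q$-Cartier. Let $S\subset X'$ be a subvariety. Assume that near its generic point $\eta$, the variety $X'$ is smooth, $\Delta'=E_1+\dots+E_r$ is snc, and $S=\bigcap E_i$. On every smooth proper model $Y\to S$, the Poincar\'e residue defines a sub-boundary $\Theta_S$ with
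$$K_Y+\Theta_S\sim_\Q(K_{X'}+\Delta')|_Y.$$

Let $F$ be a prime divisor on $Y$. Compose a monomial valuation at $\eta$ with $\ord_F$. This gives an Abhyankar valuation $v_F$ with value group $\Z^r\oplus\Z$ and residue field $k(F)$. By local uniformization of Abhyankar valuations \cite[Theorem 1.1]{KK05}, it is centred at a regular point $\eta'$ of codimension $r+1$ on a model over $X'$, where any given finite set of functions and pluricanonical forms is monomial.

We include in this set functions whose values generate the value group, and functions whose residues generate $k(F)$. Then the values of the parameters at $\eta'$ form a basis of $\Z^{r+1}$, and the residue field of $\eta'$ is $k(F)$. For the chosen forms, any monomial valuation at $\eta'$ gives the same exponents as $v_F$, up to this change of basis. When the exponent is zero, it also gives the same residue up to sign.

\begin{lem}\label{l-adjunction}
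Suppose that $(X',\Delta')$ is dlt. If $F$ has log discrepancy at most zero for $\Theta_S$, then its centre on $S$ is a stratum.
\end{lem}

\begin{proof}
Let $\beta$ generate $\mO(m(K_{X'}+\Delta'))$ at the generic point of the centre. Its value under $v_F$ is $(0,mA_F)$, where $A_F$ is the log discrepancy of $F$. Make $\beta$ monomial at $\eta'$. Its exponents are $m$ times the log discrepancies of the coordinate divisors, so they are non-negative. The parameters have positive values, so $A_F\leq0$ forces all exponents to vanish. Blowing up $\eta'$ gives a log canonical place with the required centre.
\end{proof}

\begin{prop}\label{p-strata}
Let $f\colon X'\to X$ be projective and birational, and let $\Delta'$ and $S$ be as above, with $\dim S\leq3$. Let $0\leq\Delta\leq f_*\Delta'$, with strict inequality along each $E_i$ which is not exceptional. Put $L'=-(K_{X'}+\Delta')$.
\begin{enumerate}
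\item If $X$ is projective, $L'$ is ample and $\Theta_S$ is sub-klt, then $(X,\Delta)$ has a special valuation of corank $\dim S$.
\item If $L'$ is $f$-ample, $x\in f(S)$ is a closed point and $\Theta_S$ is sub-klt near the fibre over $x$, then $(X,\Delta)$ has a special valuation centred at $x$. Its corank is $\dim S$ if $f(S)=\{x\}$, and $\dim S-1$ otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
In (2) we take $X$ affine, so $L'$ is ample in both cases. If $H\sim_\Q L'$ and $f_*(\Delta'+H)\geq\Delta$, then $f_*(\Delta'+H)$ is a complement of $\Delta$.

For $m$ large and divisible, choose a section of $\mO_{X'}(mL'\mp E_i)$ which generates this sheaf at $\eta$. We obtain $H_i^\pm\sim_\Q L'$ with $H_i^\pm\geq-E_i/m$, and $H_i^\pm=\pm E_i/m$ near $\eta$. These give complements whose exponents at $\eta$ are $\mp1/m$ times the coordinate vectors.

In (1), and in (2) when $f(S)=\{x\}$, take a monomial valuation at $\eta$. Define $B_0$ using $H=\frac1{m\ell}\sum_{i=1}^\ell H_i$, with general $H_i\in|mL'|$. Then $b(B_0)=0$, and $\Theta(B_0)$ is sub-klt by Lemma \ref{l-bertini}. In (1), the divisor $-(K_X+\Delta)$ is big because $L'$ is. So the valuation is special.

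Now suppose that $f(S)\neq\{x\}$. Write a resolution of $S$ as the blow-up of an ideal sheaf, and then blow up smooth centres. We obtain $\pi\colon Y\to S$ and effective divisors $N$ and $N_x$ such that:
\begin{itemize}
\item $-N$ is $\pi$-ample, and $\pi_*\mO_Y(-jN)\subset\mO_S$ for $j\gg0$;
\item $\mathfrak m_x\mO_Y=\mO_Y(-N_x)$, and $N_x\neq0$;
\item the supports of $\Theta_S$, $N$ and $N_x$ form an snc divisor.
\end{itemize}
After shrinking $X$, choose a small rational $\varepsilon>0$ such that $L'|_Y-\varepsilon N$ is ample and $\Theta_S+\varepsilon N$ has coefficients less than one. Let $t>0$ be the largest number for which $\Theta_S+\varepsilon N+tN_x$ has coefficients at most one. By increasing one coefficient of $N$ slightly, we may assume that exactly one component $F$ has coefficient one. It lies over $x$.

For rational $t'\geq0$, the divisor $L'|_Y-\varepsilon N-t'N_x$ is ample. The sections of a large divisible multiple lie in $H^0(S,mL'|_S)$, so they lift to $X'$ by Serre vanishing. Average the lifts of many general sections. This gives a complement of $\Delta$ whose residue on $Y$ is
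$$\Theta_S+\varepsilon N+t'N_x+(\text{an average of general members of a free system}).$$
For $t'=t$, its exponent under $v_F$ is zero, and its residue on $F$ is sub-klt by Lemma \ref{l-bertini}. Values $t'<t$ and $t'>t$ give exponents of both signs in $\{0\}\oplus\Q$. Together with the complements defined by the $H_i^\pm$, these span $\R^{r+1}$ as a cone.

Make the corresponding forms, and generators of $\mathfrak m_x$, monomial at $\eta'$. Any monomial valuation at $\eta'$ is then special and centred at $x$.
\end{proof}

\subsection{Proofs of the results in the introduction}\label{ss-proofs}

\begin{proof}[Proof of Theorem \ref{t-global}]
Let $S$ be a minimal stratum contained in the given one. By Lemma \ref{l-adjunction}, $\Theta_S$ is sub-klt. Apply Proposition \ref{p-strata}(1) and Theorem \ref{t-kvv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-local}]
Replace $S$ by a stratum contained in it which is minimal among those meeting $f^{-1}(x)$. By Lemma \ref{l-adjunction}, $\Theta_S$ is sub-klt near the fibre. Proposition \ref{p-strata}(2), with $\Delta=0$, gives a special valuation of admissible corank. Apply Theorem \ref{t-main}.
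\end{proof}

\begin{proof}[Proof of Corollary \ref{c-dlt}]
We may assume that $X$ is affine. Let $S$ be a minimal stratum through $x$ of dimension at most three, with generic point $\eta$. Choose $m$ with $m\Gamma$ integral, and choose sections $\varphi$ of $\mO_X(m\Gamma)$ and $\psi$ of $\mO_X(-m\Gamma)$ which generate these sheaves at $\eta$. For small rational $\varepsilon>0$, put
$$\Gamma^*=\Gamma+\varepsilon\divi\varphi,\qquad\Delta^*=\Delta+\varepsilon\divi(\varphi\psi).$$
Then $0\leq\Gamma^*\leq\Delta^*$, with strict inequality along each $E_i$. Near $\eta$ we have $\Delta^*=\Delta$, and the residue of $\Delta^*$ is still sub-klt over $x$.

Proposition \ref{p-strata}(2), with $f$ the identity, gives a special valuation for $(X,\Gamma^*)$ of corank at most two. Since $D+\Gamma^*$ is $\Q$-Cartier, Theorem \ref{t-main} shows that $\mO_X(D)$ is Cohen--Macaulay at $x$.

For a component $E$ of $\lfloor\Delta\rfloor$, take $D=-E$ and $\Gamma=E$. Since $\mO_X$ and $\mO_X(-E)$ are Cohen--Macaulay at $x$, so is $E$. It is regular in codimension one by \cite[2.31]{Kol13}, and hence normal.
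\end{proof}

\begin{proof}[Proof of Corollary \ref{c-flips}]
Let $\Delta$ be the boundary. The flip exists if the section algebra of a multiple of $f_*(K_X+\Delta)$ is finitely generated over the local ring of every closed point of $Z$. This is clear where $f$ is an isomorphism, and elsewhere it follows from Theorem \ref{t-local}. For a pl-flip of a fourfold, a component of $\lfloor\Delta\rfloor$ contains the flipping locus and is not contracted.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-alpha}]
If $L^3>27$, some $B\sim_\Q L$ has multiplicity greater than three at a smooth point, so $(X,\Delta+B)$ is not log canonical.

Take a log resolution $f\colon X'\to X$ of $(X,\Delta+B)$, and write $K_{X'}+\Delta_{X'}=f^*(K_X+\Delta)$. We may assume that $f^*L-\varepsilon N$ is ample for all small $\varepsilon>0$, where $N\geq0$ and $\Delta_{X'}+f^*B+N$ has snc support. Let $t$ be the largest number for which
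$$\Delta'=\Delta_{X'}+t(f^*B+\varepsilon N)$$
has coefficients at most one. Then $t$ is bounded away from $1$, so $-(K_{X'}+\Delta')$ is ample for small $\varepsilon$. After increasing one coefficient of $N$ slightly, exactly one component $S$ of $\Delta'$ has coefficient one. Then $\Theta_S$ is sub-klt. Apply Proposition \ref{p-strata}(1) and Theorem \ref{t-kvv}.
\end{proof}

\section{Sharpness in characteristic $p=5$}\label{s-five}

Let $k$ be algebraically closed of characteristic five. By \cite[Section 5]{ABL22}, there is a klt del Pezzo surface $T$ with an ample Weil divisor $A$ such that $H^1(T,\mO_T(-A))\neq0$. The associated cone $\mathcal C$ is a klt threefold which is not Cohen--Macaulay.

\begin{prop}
Theorem \ref{t-global} and Corollary \ref{c-dlt} fail in characteristic five in every dimension $n\geq3$.
\end{prop}

\begin{proof}
Let $X=T\times(\mathbb P^1)^{n-2}$, and let $\Delta'$ be the sum of the pull-backs of the origins of the factors $\mathbb P^1$. The pair $(X,\Delta')$ is dlt, $-(K_X+\Delta')$ is ample, and $T\times\{0\}$ is a stratum. Let $D$ be the pull-back of $K_T+A$. Then $D-K_X$ is ample, but $H^1(X,\mO_X(D))\neq0$ by Serre duality on $T$ and the K\"unneth formula.

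Similarly, $\mathcal C\times\mathbb A^{n-3}$ with its coordinate hyperplanes is dlt. It is not Cohen--Macaulay at the vertex of the stratum $\mathcal C\times\{0\}$.
\end{proof}

\begin{remark}
In every characteristic there is a klt del Pezzo surface which is not globally $F$-split \cite{CTW18}. Its products with projective lines satisfy the hypotheses of Theorem \ref{t-global} when $p>5$, and they are not globally $F$-split. So the theorem cannot be deduced from Frobenius splitting, however large $p$ is.
\end{remark}

\end{document}
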